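\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\kf}{K_{h,Q}(\varphi)}
\newcommand{\nf}{\|\varphi\|_{\BMO(Q)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal norm estimates under weak integral conditions for BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h\ge0$ be non-decreasing, let $H(t)=\frac1t\int_0^th$, and let $K$ be the supremum of the averages of $h(|\varphi-\av\varphi J|)$ over the subcubes $J$ of a cube in $\R^n$. We prove that $H\big(\|\varphi\|_{\BMO}/(13\sqrt n)\big)\le K$. The dependence on $h$ is optimal, and in dimension one the best constant in place of $13\sqrt n$ is $\sqrt2$. In particular, the $\BMO^p$ norms are equivalent uniformly in $0<p\le2$. We also show that, unlike the John--Nirenberg inequality, these estimates have no dimension-free form.
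\end{abstract}

\maketitle

\section{Introduction and main results}

Functions are real-valued unless stated otherwise, and cubes have sides parallel to the axes. We write $\av\varphi J$ for the mean of $\varphi$ over $J$ and put $\osc_J\varphi=\av{(\varphi-\av\varphi J)^2}J^{1/2}$. For a cube $Q\subset\R^n$, a function $\varphi\in L^1(Q)$, and $h\colon[0,\infty)\to[0,\infty)$, let
$$
\nf=\sup_{J}\,\osc_J\varphi,\qquad \kf=\sup_{J}\,\av{h(|\varphi-\av\varphi J|)}J,
$$
where $J$ runs over the subcubes of $Q$. When $h(t)=t^p$, the quantity $\kf^{1/p}$ is denoted by $\|\varphi\|_{\BMO^p(Q)}$.

That $\kf<\infty$ forces $\varphi\in\BMO(Q)$ even for very slowly growing $h$ goes back to John~\cite{john}, Str\"omberg~\cite{str}, and Long and Yang~\cite{ly}. Our subject is the size of the resulting norm. Let $\mathcal H$ be the class of continuous unbounded $h$ with $h(0)=0$ and $h'>0$, $h''<0$, $h'''>0$ on $(0,\infty)$. Logunov, Slavin, Stolyarov, Vasyunin, and Zatitskiy~\cite{lssvz} proved that for $h\in\mathcal H$
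\begin{equation}\label{old}
\nf\le C\,h^{-1}\big(B\,\kf\big)
\end{equation}
with $(C,B)=(2^{-n/2-1},2^{n+2})$, and also with $(C,B)=(\frac12,4)$ if $n=1$. Canto, P\'erez, and Rela~\cite{cpr} obtained a similar bound, with $B=2^{n+2}+2$, for all concave increasing unbounded $h$ with $h(0)=0$. Str\"omberg's theorem and Chebyshev's inequality give $B=2$ with $C=C(n)$. Xie~\cite{xie} has recently answered the geometric question of Cwikel, Sagher, and Shvartsman~\cite{css}, which makes the John--Nirenberg and John--Str\"omberg inequalities dimension-free. This gives \eqref{old} with absolute $C$ and $B$.

All these bounds lose a factor $B\ge2$ inside $h^{-1}$, which is costly when $h$ grows slowly. For $h(t)=t^p$ the loss is $B^{1/p}$, and for $h(t)=\log(1+t)$ the bound has the wrong order of growth. We remove this loss. The right function to invert turns out to be the Ces\`aro mean
$$
H(t)=\frac1t\int_0^th(s)\,ds .
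$$

\begin{theorem}\label{t1}
Let $h\colon[0,\infty)\to[0,\infty)$ be non-decreasing and let $Q$ be a cube in $\R^n$. If $\varphi\in L^1(Q)$ is non-constant and $\kf<\sup h$, then $\varphi\in\BMO(Q)$ and
\begin{equation}\label{main}
H\Big(\frac{\nf}{13\sqrt n}\Big)\le\kf .
\end{equation}
\end{theorem}

\begin{remark}
The function $\varphi(x)=\alpha x_1$ satisfies $\kf=H(\sqrt3\,\nf)$. Thus, for every $h$ and every value of the norm, \eqref{main} is optimal up to the constant in the argument of $H$.
\end{remark}

On an interval we find this constant exactly.

\begin{theorem}\label{t2}
If $n=1$, then under the assumptions of Theorem~\ref{t1}
\begin{equation}\label{main1}
H\Big(\frac{\nf}{\sqrt2}\Big)\le\kf .
\end{equation}
The constant $\sqrt2$ cannot be decreased, even if only $h\in\mathcal H$ are considered.
\end{theorem}

Put $C_1=\sqrt2$ and $C_n=13\sqrt n$ for $n\ge2$. Monotonicity of $h$ gives $H((1+1/\eps)t)\ge h(t)/(1+\eps)$. If $s\mapsto h(e^s)$ is convex, Jensen's inequality gives $H(et)\ge h(t)$. This yields the following estimates.

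\begin{corollary}\label{cor}
Let $h$ be continuous, strictly increasing, and unbounded, with $h(0)=0$. Then for every $\eps>0$
\begin{equation}\label{epsform}
\nf\le C_nH^{-1}\big(\kf\big)\le C_n\Big(1+\frac1\eps\Big)h^{-1}\big((1+\eps)\kf\big).
\end{equation}
If $s\mapsto h(e^s)$ is convex, then \eqref{old} holds with $B=1$ and $C=eC_n$.
\end{corollary}

\begin{remark}
For $0<p\le2$ we obtain
\begin{equation}\label{pp}
\|\varphi\|_{\BMO^p(Q)}\le\nf\le C_n(1+p)^{1/p}\|\varphi\|_{\BMO^p(Q)},
\end{equation}
and $(1+p)^{1/p}<e$. For $n=1$ the constant in \cite{sv,lssvz} is $2^{2/p-1}$. It is smaller than ours for $p$ near $1$, but larger for all $p\le3/4$, and it is unbounded as $p\to0$. For $p\le1$, Lemma~\ref{example} shows that the best constant is at least $\sqrt2\,\Gamma(1+p)^{-1/p}$. For $h(t)=\log(1+t)$ we get
\begin{equation}\label{log}
e^{\kf}-1\le\nf\le eC_n\big(e^{\kf}-1\big),
\end{equation}
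where the left inequality is Jensen's. The upper bound in \cite{lssvz} for $n=1$ is $\frac12(e^{4\kf}-1)$.
\end{remark}

In view of \cite{xie}, one would like to have these estimates with an absolute constant in place of $C_n$. Our last theorem shows that this is impossible.

\begin{theorem}\label{t3}
There is an absolute constant $c>0$ such that the following holds for $Q=[0,1]^n$.
\begin{enumerate}
\item[(i)] If $n$ is large and \eqref{main} holds for all $h\in\mathcal H$ with $\gamma$ in place of $13\sqrt n$, then $\gamma\ge c\log n$.
\item[(ii)] If $n$ is large and $h(t)=\log(1+t)$, there is a bounded $\varphi$ with $\nf\ge c\,(\log\log n)\,e^{\kf}$.
\item[(iii)] If $p$ is small and $n\ge n(p)$, there is a bounded non-constant $\varphi$ with $\nf\ge c\log(1/p)\,\|\varphi\|_{\BMO^p(Q)}$.
\end{enumerate}
\end{theorem}

So the best constant in \eqref{main} lies between $c\log n$ and $13\sqrt n$. We do not determine its exact order. Nor do we know whether, for each fixed $\eps>0$, inequality \eqref{old} holds with $B=1+\eps$ and $C$ independent of $n$.

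The proofs rest on the fact that $\av\varphi J$ depends continuously on $J$. If $\varphi$ concentrates near its mean on every cube, it must put mass near every level that the means cross, and the total mass is limited. It matters that the oscillation is measured from the mean: with the best constant in place of $\av\varphi J$, a single jump shows that \eqref{old} fails for $B<2$ and $h(t)=\log(1+t)$. We count crossings with the potential function used in Skorokhod embeddings, as in \cite{cw}. The factor $\sqrt n$ comes from isoperimetry on the discrete cube; a factor of this size also appears in Wik's version of the John--Nirenberg inequality~\cite{wik}. The sharp constant in dimension one comes from a minimum principle. The extremal example uses the homogenization idea of Stolyarov and Zatitskiy~\cite{sz}, which they credit to Nazarov.

Section~\ref{s2} reduces Theorem~\ref{t1} to Lemma~\ref{key}, which is proved in Section~\ref{s3}. Theorem~\ref{t2} is proved in Section~\ref{s4} and Theorem~\ref{t3} in Section~\ref{s5}.

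\section{Proof of Theorem~\ref{t1}}\label{s2}

The main estimate says that a function of large norm cannot concentrate near its mean on all cubes.

\begin{lemma}\label{key}
Let $g\ge0$ be a bounded Borel function on $\R$ with $\int g\le2$. Suppose that $\varphi\in L^1(Q)$ and
\begin{equation}\label{conc}
\av{g(\varphi-\av\varphi J)}J\ge1\quad\text{for every subcube } J\text{ of }Q.
\end{equation}
Then $\nf\le13\sqrt n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t1}]
Write $K=\kf$ and take any $b>0$ with $H(b)>K$. Such $b$ exist because $H(b)\to\sup h$ as $b\to\infty$. Since $h(b)\ge H(b)$, we may define
\begin{equation}\label{defg}
g(y)=\frac{\big(h(b)-h(b|y|)\big)^+}{h(b)-K}.
\end{equation}
This function is bounded, even, non-increasing on $[0,\infty)$, and zero outside $[-1,1]$. Moreover,
$$
\int g=2\,\frac{h(b)-H(b)}{h(b)-K}\le2 .
$$
Dropping the positive part in \eqref{defg}, we see that $\varphi/b$ satisfies \eqref{conc}. By Lemma~\ref{key}, $\nf\le13\sqrt n\,b$. In particular, $\varphi\in\BMO(Q)$, and $H(b)\le K$ whenever $0<b<\nf/(13\sqrt n)$. Continuity of $H$ gives \eqref{main}.
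\end{proof}

\section{Proof of Lemma~\ref{key}}\label{s3}

For $a\in\R$ and a subcube $J$, put $d_J(a)=\av{g(\varphi-a)}J$. Then
\begin{equation}\label{d}
\int_\R d_J(a)\,da\le2,\qquad d_J(\av\varphi J)\ge1 .
\end{equation}
For $f\in L^1(J)$ define the potential
$$
L_J(f,a)=\av{|f-a|}J-|\av fJ-a|=2\min\big\{\av{(f-a)^+}J,\av{(a-f)^+}J\big\}.
$$
It equals $2\av{(f-a)^+}J$ for $a\ge\av fJ$ and $2\av{(a-f)^+}J$ for $a\le\av fJ$. The triangle inequality and Fubini's theorem give
\begin{equation}\label{L}
0\le L_J(f,a)\le\osc_Jf,\qquad\int_\R L_J(f,a)\,da=(\osc_Jf)^2 .
\end{equation}

Let $\P$ and $\E$ be the uniform probability and the expectation on $\{0,1\}^n$. For $B\subset\{0,1\}^n$, let $\partial B$ be the set of points of $B$ with a neighbor outside $B$. Let $\nu_B(z)$ be the number of such neighbors if $z\in B$, and $0$ otherwise. Talagrand's inequality~\cite{tal} states that $\E\sqrt{\nu_B}\ge\sqrt2\,\P(B)(1-\P(B))$. Since $\nu_B\le n\chi_{\partial B}$, it implies
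\begin{equation}\label{iso}
\min\{\P(\partial B),\P(\partial(B^c))\}\ge\frac{\P(B)}{\sqrt{2n}}\qquad\text{if }\P(B)\le\tfrac12 .
\end{equation}

\begin{lemma}\label{step}
Let $J_z$, $z\in\{0,1\}^n$, be the dyadic children of a subcube $J$, labelled by position. For $a\in\R$ let $F(z)=\av\varphi{J_z}$ and $S=\{z\colon d_{J_z}(a)\ge\frac12\}$. Then
$$
\E|F-a|-|\E F-a|\le28n\,\P(S).
$$
\end{lemma}

\begin{proof}
Let $z,z'$ be neighbors and let $u$ lie between $F(z)$ and $F(z')$. Sliding $J_z$ onto $J_{z'}$, we meet a cube $I\subset J_z\cup J_{z'}$ of the same size with $\av\varphi I=u$. By \eqref{d},
\begin{equation}\label{edge}
d_{J_z}(u)+d_{J_{z'}}(u)\ge d_I(u)\ge1 .
\end{equation}
Integrating in $u$, we get $|F(z)-F(z')|\le4$.

One of the sets $\{F>a\}$ and $\{F<a\}$ has probability at most $\frac12$. The two cases are symmetric, so assume that it is $A=\{F>a\}$. Let $B=A\setminus S$. A point $z'\notin B$ with a neighbor in $B$ belongs to $S$: this is clear if $z'\in A$, and follows from \eqref{edge} with $u=a$ otherwise. So $\partial(B^c)\subset S$, and \eqref{iso} gives
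$$
\P(A)\le\P(S)+\P(B)\le(1+\sqrt{2n})\,\P(S).
$$
Next let $A_j=\{F>a+4j\}$, $j\ge0$. Since $A_{j+1}\subset A_j\setminus\partial A_j$, inequality \eqref{iso} gives $\P(A_{j+1})\le(1-1/\sqrt{2n})\P(A_j)$. Therefore
\begin{align*}
\E|F-a|-|\E F-a|&\le2\,\E(F-a)^+\le8\sum_{j\ge0}\P(A_j)\\
&\le8\sqrt{2n}\,(1+\sqrt{2n})\,\P(S)\le28n\,\P(S).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Fix a subcube $Q_0$ and an integer $r\ge1$. Let $f$ be obtained by averaging $\varphi$ over the dyadic subcubes of $Q_0$ of generation $r$. Let $\mathcal D$ be the family of dyadic subcubes of $Q_0$ of generation at most $r$, and put $T=\max_{J\in\mathcal D}\osc_Jf<\infty$. We claim that
\begin{equation}\label{ind}
L_J(f,a)\le2(28n+T)\,d_J(a),\qquad J\in\mathcal D,\ a\in\R.
\end{equation}
In generation $r$ the left side is zero. Suppose that \eqref{ind} holds for the children $J_z$ of $J$. Since $\av f{J_z}=\av\varphi{J_z}$, Lemma~\ref{step} gives
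$$
L_J(f,a)=\E|F-a|-|\E F-a|+\E L_{J_z}(f,a)\le\E\big[28n\chi_S(z)+L_{J_z}(f,a)\big].
$$
The expression in brackets is at most $2(28n+T)d_{J_z}(a)$. For $z\notin S$ this is the induction hypothesis. For $z\in S$ it follows from $L_{J_z}(f,a)\le T$ and $d_{J_z}(a)\ge\frac12$. Since $\E d_{J_z}(a)=d_J(a)$, the claim follows.

Integrating \eqref{ind} in $a$ and using \eqref{d} and \eqref{L}, we get $T^2\le112n+4T$. Hence $T\le2+\sqrt{4+112n}\le13\sqrt n$. Letting $r\to\infty$, we obtain $\osc_{Q_0}\varphi\le13\sqrt n$ by Fatou's lemma.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s4}

\subsection{The estimate}
By the argument of Section~\ref{s2} and the properties of the function \eqref{defg}, inequality \eqref{main1} is a consequence of the next lemma.

\begin{lemma}\label{key1}
In the setting of Lemma~\ref{key}, let $n=1$, and let $g$ be even, non-increasing on $[0,\infty)$, and zero outside $[-1,1]$. Then $\nf\le\sqrt2$.
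\end{lemma}

We use the rising sun lemma in the form given by Klemes~\cite{kl}. If $\varphi\in L^1(J)$ and $a\ge\av\varphi J$, there is an at most countable family of disjoint intervals $J_i\subset J$ such that $\av\varphi{J_i}=a$ and $\varphi\le a$ almost everywhere on $J\setminus\bigcup J_i$. The symmetric statement holds for $a\le\av\varphi J$.

\begin{proof}
Lemma~\ref{key} gives the a priori bound $\nf\le13$. Adding a multiple of $\chi_{[-1,1]}$ to $g$, we may assume that $\int g=2$. Let $\kappa(y)=\frac12e^{-|y|}$ and $v(y)=|y|$. A direct computation gives
\begin{equation}\label{res}
\kappa*v=v+2\kappa .
\end{equation}
Define $G=\frac12\,g*v-v$ and $\psi=g-G$. The assumptions on $g$ give
$$
0\le G(y)=\int_{|y|}^\infty(s-|y|)g(s)\,ds\le\tfrac12g(y),
$$
so $0\le\psi\le g$. By \eqref{res}, $\kappa*G-G=\kappa*g-2\kappa$. Hence, at every point,
\begin{equation}\label{psi}
\psi-\kappa*\psi=g-2\kappa .
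\end{equation}

For an interval $J\subset Q$ put
$$
\sigma_J(a)=\av{\psi(\varphi-a)}J-L_J(\varphi,a).
$$
It suffices to show that $\sigma_J\ge0$. Indeed, integration in $a$ then gives $(\osc_J\varphi)^2\le\int\psi\le2$.

Write $x=\av\varphi J$. By \eqref{res},
$$
(\kappa*L_J(\varphi,\cdot))(x)-L_J(\varphi,x)=2\av{\kappa(\varphi-x)}J-1 .
$$
Together with \eqref{psi} and \eqref{conc}, this gives
\begin{equation}\label{super}
\sigma_J(x)-(\kappa*\sigma_J)(x)=\av{g(\varphi-x)}J-1\ge0 .
\end{equation}

Now fix $a$ and take the rising sun intervals $J_i$ at level $a$. If $a\ge x$, then $(\varphi-a)^+$ vanishes almost everywhere outside them; if $a\le x$, the same holds for $(a-\varphi)^+$. In both cases $|J|L_J(\varphi,a)=\sum|J_i|L_{J_i}(\varphi,a)$. Since $\psi\ge0$,
\begin{equation}\label{sun}
\sigma_J(a)\ge\sum_i\frac{|J_i|}{|J|}\,\sigma_{J_i}(\av\varphi{J_i}).
\end{equation}
Moreover,
\begin{equation}\label{size}
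|a-x|\sum_i|J_i|=\Big|\int_{\bigcup J_i}(\varphi-x)\Big|\le13|J| .
\end{equation}

Let $\mu=\inf_I\sigma_I(\av\varphi I)$, taken over all subintervals of $Q$. By \eqref{L}, $\mu\ge-13$. Suppose that $\mu<0$. Then \eqref{sun} and \eqref{size} give $\sigma_J(a)\ge\mu\min\{1,13/|a-x|\}$, and \eqref{super} gives
$$
\sigma_J(x)\ge\vartheta\mu,\qquad\text{where}\quad\vartheta=\int_\R\kappa(y)\min\{1,13/|y|\}\,dy<1 .
$$
Taking the infimum over $J$, we get $\mu\ge\vartheta\mu$, which is impossible. So $\mu\ge0$, and \eqref{sun} shows that $\sigma_J\ge0$.
\end{proof}

\subsection{Sharpness}
The near-extremal functions encode a random walk stopped at a geometric time.

\begin{lemma}\label{example}
Let $h$ be continuous, concave, and increasing, with $h(0)=0$, and let $Q=[0,1]$. For every $\eps>0$ there is $\varphi\in\BMO(Q)$ with
$$
\nf\ge\sqrt2,\qquad\kf\le\int_0^\infty h(s)e^{-s}\,ds+\eps .
$$
\end{lemma}

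\begin{proof}
Let $0<\delta<1$ and $\alpha=\delta^2/(2+\delta^2)$. The points $\frac12(1+\delta)^{-j}$, $j\ge0$, and their reflections about $\frac12$ divide $(0,1)$ into intervals $I$ with $|I|=\delta\operatorname{dist}(I,\{0,1\})$. Split each $I$ into intervals $I^0,I^+,I^-$ of relative lengths $\alpha,\frac{1-\alpha}2,\frac{1-\alpha}2$. Define $\varphi$ recursively by
$$
\varphi=0\ \text{ on }I^0,\qquad\varphi=\pm\delta+\varphi\circ A_{I^\pm}\ \text{ on }I^\pm,
$$
where $A_{I^\pm}$ is the increasing affine map of $I^\pm$ onto $(0,1)$. The recursion terminates at almost every point.

On $Q$ and on each $I$, the function $\varphi$ is distributed as a sum $Z$ of $\tau$ independent symmetric steps $\pm\delta$. Here $\tau$ is independent of the steps and takes the value $j\ge0$ with probability $\alpha(1-\alpha)^j$. Thus $\E Z=0$ and $\E Z^2=2$, so $\nf\ge\sqrt2$. As $\delta\to0$,
$$
\E e^{i\xi Z}=\frac1{1+2\delta^{-2}(1-\cos\delta\xi)}\longrightarrow\frac1{1+\xi^2},
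$$
which is the characteristic function of the density $\frac12e^{-|y|}$. Since $\E Z^2=2$ and $h$ grows at most linearly, $\E h(|Z|)\to\int_0^\infty h(s)e^{-s}ds$.

An interval $E\subset Q$ with an endpoint at $0$ or $1$ consists of whole intervals $I$ and a part of at most one more, whose full length is at most $\delta|E|$. Hence
\begin{equation}\label{end}
|\av\varphi E|\le2\delta,\qquad\av{u(\varphi)}E\le(1+\delta)\,\E u(Z)\quad\text{for every Borel }u\ge0 .
\end{equation}

Now take any interval $J\subset Q$. If $J\subset I^\pm$ for some $I$, replace $J$ by $A_{I^\pm}J$. This preserves the distribution of $\varphi-\av\varphi J$ and at least doubles the length. After finitely many such steps, $J$ is contained in no $I^\pm$. Then each non-degenerate piece $J\cap I^\pm$ shares an endpoint with $I^\pm$, so \eqref{end} applies to its image under $A_{I^\pm}$. On the rest of $J$ we have $\varphi=0$. It follows that $|\av\varphi J|\le3\delta$ and, by subadditivity of $h$,
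$$
\av{h(|\varphi-\av\varphi J|)}J\le h(3\delta)+h(\delta)+(1+\delta)\,\E h(|Z|).
$$
Taking $u(y)=y^2$ in \eqref{end} shows in the same way that $\varphi\in\BMO(Q)$. It remains to choose $\delta$ small.
\end{proof}

\begin{remark}\label{bdd}
Suppose that $H(\nf/\gamma)\le\kf$ for all $h\in\mathcal H$ and all non-constant $\varphi\in\BMO(Q)$. Then the same is true for bounded $h$ satisfying the other conditions in the definition of $\mathcal H$. Indeed, apply the inequality to $h(t)+\eps\log(1+t)$ and let $\eps\to0$.
\end{remark}

Suppose that \eqref{main1} holds for all $h\in\mathcal H$ with $\gamma$ in place of $\sqrt2$. By Remark~\ref{bdd} we may take $h(t)=1-e^{-t/\lambda}$, for which $H(t)\ge1-\lambda/t$. Lemma~\ref{example} gives
$$
1-\frac{\lambda\gamma}{\sqrt2}\le H\Big(\frac{\sqrt2}\gamma\Big)\le\int_0^\infty h(s)e^{-s}\,ds=1-\frac\lambda{1+\lambda}.
$$
So $\gamma\ge\sqrt2/(1+\lambda)$ for every $\lambda>0$. This completes the proof of Theorem~\ref{t2}.\qed

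\section{Can the constant be independent of the dimension?}\label{s5}

In this section $Q=[0,1]^n$, and $C$ denotes absolute constants. All three parts of Theorem~\ref{t3} come from one example.

\begin{lemma}\label{counter}
There is an absolute constant $C_0\ge1$ with the following property. Let $n$ be large, let $N$ be an integer with $100\le N\le\log n$, and put $w=n^{-1/25}$ and $q=e^{-2N}$. Then there is a function $\varphi$ on $Q$ with $|\varphi|\le3$ and $\nf\ge\frac15$ such that every subcube $J$ satisfies at least one of the conditions
\begin{enumerate}
\item[(A)] $\osc_J\varphi\le C_0/N$;
\item[(B)] $|\{x\in J\colon|\varphi(x)-\av\varphi J|\le w\}|\ge q|J|$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{counter}}
We first build a function $f$ whose oscillation is large only on cubes close to those of the regular partitions of $Q$ into $k^n$ parts, $k\le N$. On such a cube, the mean of $f$ can be predicted accurately from a single random point. We then insert the predictions into $f$ on sparse sets.

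\medskip\noindent\emph{Step 1: the function $f$.}
Let $m=\lfloor\sqrt n\rfloor$ and $M=n^{1/20}$, so that $M\ge N$ for large $n$. For $r\in\{m,n\}$, $x\in Q$, and $y\in[0,1]$, put
$$
e_r(x,y)=\frac1r\,\#\{i\le r\colon x_i\le y\}-y .
$$
With norms taken in $L^2([0,1],dy)$, define
$$
\Delta_r(x)=\sqrt r\,\|e_r(x,y)\|,\qquad\Delta_r(J)=\sqrt r\,\|\av{e_r(\cdot,y)}J\| .
$$
The coordinates of a uniform point of a cube $J$ are independent. Hence $e_r(\cdot,y)$ has variance at most $1/(4r)$ on $J$, and $\av{|\Delta_r-\Delta_r(J)|^2}J\le\frac14$. Set
$$
\zeta(x)=\prod_{r\in\{m,n\}}\Big(1-\frac{\Delta_r(x)}M\Big)^+,\qquad\zeta_J=\prod_{r\in\{m,n\}}\Big(1-\frac{\Delta_r(J)}M\Big)^+ .
$$
Then $\zeta$ is continuous, $\zeta_Q=1$, and
\begin{equation}\label{zeta}
\av{|\zeta-\zeta_J|^2}J^{1/2}\le1/M .
\end{equation}
Let
$$
Y(x)=\frac1{\sqrt m}\sum_{i\le m}\Big(x_i-\frac12\Big),\qquad f=\zeta\sin Y,\qquad s(\ell)=\av{\cos\ell Y}Q .
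$$
Note that $|s|\le1$ and $|s'|\le1$. If $J$ has side $\ell$, then $Y-\av YJ$ is distributed on $J$ as $\ell Y$ is on $Q$. This distribution is symmetric and has variance $\ell^2/12$. So \eqref{zeta} gives
\begin{equation}\label{meanf}
\big|\av fJ-\zeta_J\,s(\ell)\sin\av YJ\big|\le1/M,\qquad\osc_Jf\le1/M+\zeta_J\ell .
\end{equation}
Call $J$ \emph{resonant} if $\ell>1/N$ and $\zeta_J>0$. By \eqref{meanf}, $\osc_Jf\le2/N$ on all other cubes. By the central limit theorem, $(\osc_Q\sin Y)^2\to\frac12(1-e^{-1/6})>\frac1{16}$ as $n\to\infty$. Together with \eqref{zeta}, this gives $\osc_Qf\ge\frac14$ for large $n$.

\medskip\noindent\emph{Step 2: predicting the mean.}
Let $J=\prod[z_i,z_i+\ell]$ be resonant, so that $\Delta_r(J)<M$ for both values of $r$. For a complex-valued $V\in C^2[0,1]$,
$$
\frac1r\sum_{i\le r}V'(x_i)-V(1)+V(0)=-\int_0^1V''(y)e_r(x,y)\,dy .
$$
Averaging over $J$, we obtain
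\begin{equation}\label{test}
\Big|\frac1r\sum_{i\le r}\frac{V(z_i+\ell)-V(z_i)}\ell-V(1)+V(0)\Big|\le\frac{M}{\sqrt r}\,\|V''\|_\infty .
\end{equation}
First take $r=n$ and $V(y)=\exp(2\pi\sqrt{-1}\,y/\ell)$. The sum vanishes, so $|\sin(\pi/\ell)|\le CN^2Mn^{-1/2}$. If $k$ is an integer nearest to $1/\ell$, then $1\le k\le N$ and
$$
\eta:=|\ell-1/k|\le CN^2Mn^{-1/2}.
$$
Next take $r=m$ and $V(y)=y\sin^2(\pi y/\ell)$. Then \eqref{test} gives
\begin{equation}\label{grid}
\frac1m\sum_{i\le m}\sin^2\frac{\pi z_i}\ell\le\sin^2\frac\pi\ell+\frac{CN^2M}{\sqrt m}\le CN^2n^{-1/5}.
\end{equation}

For $0<\lambda\le1$ define
$$
c_\lambda(y)=\lambda\Big(\Big\lfloor\frac y\lambda\Big\rfloor+\frac12\Big),\qquad Y_\lambda(x)=\frac1{\sqrt m}\sum_{i\le m}\Big(c_\lambda(x_i)-\frac12\Big).
$$
The function $c_\ell(y)-y$ is $\ell$-periodic with mean zero, so $\av{Y_\ell}J=\av YJ$. Let $t_i$ be the fractional part of $z_i/\ell$. The variance of $c_\ell$ on $[z_i,z_i+\ell]$ is $\ell^2t_i(1-t_i)\le|\sin(\pi z_i/\ell)|$. Independence, the Cauchy--Schwarz inequality, and \eqref{grid} give
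$$
\av{|Y_\ell-\av YJ|}J\le CN^{1/2}n^{-1/20}.
$$

For $y\in[0,1)$, the integers $\lfloor y/\ell\rfloor$ and $\lfloor ky\rfloor$ differ only if $y$ lies between $j\ell$ and $j/k$ for some $1\le j\le k$. These $y$ form a set of measure at most $N^2\eta$, on which $|c_\ell-c_{1/k}|\le1$. Elsewhere $|c_\ell-c_{1/k}|\le N\eta$. Since $\ell>1/N$,
$$
\av{|Y_\ell-Y_{1/k}|}J\le2\sqrt m\,N^3\eta\le CN^5n^{-1/5}.
$$
Put $\theta_k=\zeta\,s(1/k)\sin Y_{1/k}$, which does not depend on $J$. The last two estimates, together with \eqref{zeta} and \eqref{meanf}, give
$$
\av{|\theta_k-\av fJ|}J\le CN^5n^{-1/20}\le w/16
$$
for large $n$. Resonant cubes have measure at least $N^{-n}$. We may therefore replace $\theta_1,\dots,\theta_N$ by continuous functions with $|\theta_k|\le1$, so close to them in $L^1(Q)$ that
\begin{equation}\label{pred}
\text{for each resonant $J$ there is $k\le N$ with }\av{|\theta_k-\av fJ|}J\le w/8 .
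\end{equation}

\medskip\noindent\emph{Step 3: inserting the predictions.}
Let
$$
b(y)=\min\Big\{1,\frac1N\log^+\frac1{4N|y|}\Big\},\qquad b_j(y)=b\Big(y-\frac j{2N}\Big),\quad j\in\mathbb Z.
$$
The sets $\{b_j\ne0\}$ are disjoint, and $\int b^2\le N^{-3}$. Also $\|b\|_{\BMO(\R)}\le C/N$, since $\log|y|\in\BMO(\R)$ and truncation does not increase the norm. Consider $u=\sum a_jb_j$ with $|a_j|\le2$. An interval $I$ of length at least $1/(2N)$ meets at most $6N|I|$ of the sets $\{b_j\neq0\}$, and a shorter interval meets at most two. Hence
\begin{equation}\label{u}
\av{u^2}I\le24/N^2\ \text{ if }|I|\ge1/(2N),\qquad\|u\|_{\BMO(\R)}\le C/N .
\end{equation}
For $1\le k\le N$ let $\beta_k=\sum_{j\in\mathbb Z}(b_{2k+2Nj}-b_{2k+1+2Nj})$. These functions are $1$-periodic, have mean zero, and are non-zero on disjoint sets. The set $S_k=\{\beta_k=1\}$ has measure $q_0=e^{-N}/(2N)\ge2q$ in each period. For a large $R\ge N^2$, define
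$$
\varphi(x)=f(x)+\sum_{k=1}^N\beta_k(Rx_1)\big(\theta_k(x)-f(x)\big).
$$
Clearly $|\varphi|\le3$. Let $J$ be a subcube with side $\ell$.

Suppose that $\ell<R^{-1/2}$. If $R$ is large, freezing the continuous functions $f$ and $\theta_k$ at the center of $J$ changes $\varphi$ by at most $1/N$ on $J$. The frozen function is a constant plus $u(Rx_1)$, with $u$ as above. So (A) follows from \eqref{u}.

Suppose that $\ell\ge R^{-1/2}$. Then \eqref{u} gives $\av{(\varphi-f)^2}J^{1/2}\le5/N$. Thus (A) holds if $J$ is not resonant. Taking $J=Q$, we also get $\osc_Q\varphi\ge\frac14-\frac5N\ge\frac15$.

Finally, let $J$ be resonant and take $k$ from \eqref{pred}. For a bounded measurable $1$-periodic $\beta$ and $v\in C(Q)$,
$$
\av{\beta(Rx_1)v(x)}J-\av vJ\int_0^1\beta\longrightarrow0\qquad(R\to\infty).
$$
The convergence is uniform over cubes of side at least $1/N$ and over $v$ in a compact subset of $C(Q)$. Apply this with $(\beta,v)=(\beta_j,\theta_j-f)$, $j\le N$. Apply it also with $\beta=\chi_{S_k}$ and $v=1$ or $v=|\theta_k-a|$, $|a|\le1$. Writing $E=\{x\in J\colon Rx_1\in S_k\}$, we get, uniformly in $J$,
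$$
\av\varphi J=\av fJ+o(1),\qquad\frac{|E|}{|J|}=q_0+o(1),\qquad\av{\chi_E|\theta_k-\av fJ|}J\le\frac{q_0w}8+o(1).
$$
For large $R$, it follows that $|\av\varphi J-\av fJ|\le w/2$. By Chebyshev's inequality, $|\theta_k-\av fJ|\le w/2$ on a subset of $E$ of measure at least $q_0|J|/2$. Since $\varphi=\theta_k$ on $E$, condition (B) holds.\qed

\subsection{Proof of Theorem~\ref{t3}}
In each part we take $\varphi$ from Lemma~\ref{counter} and use Jensen's inequality on the cubes satisfying (A).

(i) Let $N=\lfloor\frac1{200}\log n\rfloor$. For large $n$ we have $w\le C_0/N$ and $q\ge n^{-1/100}\ge\sqrt{wN/C_0}$. By Remark~\ref{bdd} we may take $h(t)=1-(1+t/w)^{-1/2}$, for which $H(t)\ge1-2\sqrt{w/t}$. The average of $h(|\varphi-\av\varphi J|)$ over $J$ is at most $h(C_0/N)$ in case (A), and at most $1-q/\sqrt2$ in case (B). Both numbers are at most $1-\sqrt{wN/(2C_0)}$. Therefore
$$
1-2\sqrt{5\gamma w}\le H\Big(\frac1{5\gamma}\Big)\le\kf\le1-\sqrt{\frac{wN}{2C_0}},
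$$
which gives $\gamma\ge N/(40C_0)$.

(ii) Let $N=\lfloor\frac14\log\log n\rfloor$. For large $n$ we have $q\log(1/w)\ge\frac1{25}\sqrt{\log n}\ge\log N$. The average of $\log(1+|\varphi-\av\varphi J|/w)$ over $J$ is at most $\log\frac{2C_0}{Nw}$ in case (A). In case (B) it is at most
$$
(1-q)\log\frac7w+q\log2\le\log\frac7w-q\log\frac1w\le\log\frac7{Nw}.
$$
Thus $\exp K_{h,Q}(\varphi/w)\le C/(Nw)$, while $\|\varphi/w\|_{\BMO(Q)}\ge1/(5w)$. The function $\varphi/w$ is the required one.

(iii) Let $N=\lfloor\frac14\log(1/p)\rfloor$, so that $q\ge\sqrt p$. Take $n$ so large that the lemma applies and $w^p\le\frac12$. The quantity $\av{|\varphi-\av\varphi J|^p}J^{1/p}$ is at most $C_0/N$ in case (A). In case (B) it is at most
$$
\big(6^p(1-q)+q/2\big)^{1/p}\le6(1-q/2)^{1/p}\le6e^{-1/(2\sqrt p)}\le6/N
$$
for small $p$. Hence $\|\varphi\|_{\BMO^p(Q)}\le C/N$, while $\nf\ge\frac15$.\qed

\end{document}
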